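# Extremal alignments of longest common subsequences: when their distance is logarithmic and when it is not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lember, Matzinger and Vollmer proved, under an entropy condition, that the highest and lowest optimal alignments of two related random sequences stay within distance $O(\ln n)$, apart from a short final part. We prove this assuming only that relatedness increases the limiting LCS length, and show that the order $\ln n$ is exact. We also settle three conjectures of their paper. Outside the final part, non-uniqueness stretches have logarithmic length. The logarithmic bound fails for independent sequences. Contrary to their conjecture, the final part must be excluded whenever deletions occur.

## 1. Introduction

Consider two words $X_1\ldots X_n$ and $Y_1\ldots Y_n$ over a finite alphabet $\mathcal A$. An *alignment* is a sequence of pairs $(i,j)$ with $X_i=Y_j$, strictly increasing in both coordinates. It is *optimal* if its size equals $L_n$, the length of a longest common subsequence (LCS).

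Lember, Matzinger and Vollmer [9] showed that there is a *highest* optimal alignment, whose $l$-th pair lies weakly north-west of the $l$-th pair of every optimal alignment. Likewise there is a *lowest* one. For example, for $0011$ and $1100$ they are $\{(1,3),(2,4)\}$ and $\{(3,1),(4,2)\}$.

Let $h_n$ be the Hausdorff distance between these two alignments in the maximum norm. The *restricted* distance $h_n^o$ is the largest distance from a pair $(i,j)$ of one of them, with $i\le n(1-\alpha_n)$, to the other.

We use the model of [9]. Each letter of an i.i.d. ancestor sequence is mutated twice, independently and by the same transition matrix. Each copy survives independently with probability $p\in(0,1]$. The surviving first copies form $X$ and the surviving second copies form $Y$. A pair $(i,j)$ is *related* if $X_i$ and $Y_j$ have the same ancestor. Both sequences are i.i.d., with letter law $(p_a)$. We assume $|\mathcal A|\ge2$ and $p_*:=\min_a p_a>0$.

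By [9, Proposition 4.1], $L_n/n$ converges to a constant $\gamma_R$. Let $\gamma$ be the corresponding constant for independent sequences with the same letter law. Always $\gamma_R\ge\gamma$ (Section 2).

The main theorem of [9] states that
$$P(h^o_n>C\ln n)\le Dn^{-2},\qquad \alpha_n=M\sqrt{\ln n/n},\tag{1.1}$$
for suitable constants and large $n$. Its hypothesis is an entropy inequality implying $\Psi(\gamma_R)<0$, where
$$\Psi(x)=x\log_2\sum_a p_a^2+2(1-x)\log_2(1-p_*)-2x\log_2x-2(1-x)\log_2(1-x).$$
Since $\Psi(\gamma)\ge0$ [9, Theorem 3.1], that hypothesis implies $\gamma_R>\gamma$. It is strictly stronger. For fair binary letters it requires $\gamma_R>0.8665$, whereas $\gamma<0.8263$ [10], and varying the mutation probability produces every value $\gamma_R\in[\gamma,1]$.

Three conjectures accompany the theorem in [9]:

- (a) the stretches on which the optimal alignment is not unique also have logarithmic length;
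- (b) the bound (1.1) fails for independent sequences;
- (c) the bound (1.1) remains true with $h_n$ in place of $h_n^o$.

Ganesh and Sy [5] later proved that optimal edit-distance alignments stay logarithmically close to the ancestral alignment when the mutation rates are small. A localization transition was predicted by Hwa and Lässig [8]. For independent sequences, Amsalu, Matzinger and Popov [2] gave a polynomial lower bound on the probability of macroscopic non-uniqueness. Superlogarithmic distance between the extremal alignments is listed as unproved in the later papers [6, 9].

### 1.1. The organization of the paper and the main results

**Theorem 1.1.** *Assume $\gamma_R>\gamma$ and fix $A>0$. There are constants $c,C,M>0$ such that, for large $n$, the following hold with probability at least $1-n^{-A}$.*

1. *There are related pairs $\zeta_1<\dots<\zeta_q$ that belong to every optimal alignment and satisfy, with $\zeta_0=(0,0)$,*
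$$|\zeta_l-\zeta_{l-1}|\le C\ln n\quad(1\le l\le q),\qquad |(n,n)-\zeta_q|\le M\sqrt{n\ln n}.$$
2. *Unless $X=Y$ almost surely, $h_n^o\ge c\ln n$, where $\alpha_n=M\sqrt{\ln n/n}$.*

*If $p=1$, or if the words are those produced by exactly $\lfloor n/p\rfloor$ ancestors, then $\zeta_q$ can be taken within $C\ln n$ of the endpoint.*

Part 1 gives (1.1), the same bound for the vertical distance, and conjecture (a) on the same range. Thus Theorems 1.1–1.3 of [9] all hold under $\gamma_R>\gamma$.

Put $\theta_n=(\ln n)^2/\ln\ln n$. The next result proves conjecture (b).

**Theorem 1.2.** *Let $X$ and $Y$ be independent and let $\alpha_n\le1/2$. For every $\varepsilon>0$ there is $c>0$ such that, for infinitely many $n$,*
$$P(h^o_n\ge c\theta_n)\ge n^{-1/2-\varepsilon}.$$

Together with Theorem 1.1, the last result shows that, when $\gamma_R>\gamma$, conjecture (c) holds exactly if $p=1$.

**Theorem 1.3.** *Assume $\gamma_R>\gamma$ and $p<1$. For every $\varepsilon>0$ there is $c>0$ such that, for all large $n$,*
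$$P(h_n\ge c\theta_n)\ge n^{-1/2-\varepsilon}.$$
*Moreover, $\limsup_n h_n/\theta_n>0$ almost surely. In particular, $h_n/\ln n$ is almost surely unbounded.*

We do not decide whether dependent sequences can have $\gamma_R=\gamma$, a question analogous to the slow bond problem [3]. Such models, if they exist, are the only ones for which (1.1) remains undecided. We do not claim that $\theta_n$ is the true order in Theorems 1.2 and 1.3.

Section 2 collects preliminaries and Section 3 proves Theorem 1.1. The block decomposition used there is standard [1, 7], and excursions from the ancestral alignment are also used in [5, 9].

Section 4 contains the key proposition for the other two theorems, which are proved in Sections 5 and 6. It rests on the principle that optimal paths cannot run close together for long without meeting. Dembin, Elboim and Peled [4] established this principle for first-passage percolation with independent continuous weights. Here we obtain what we need by copying short pieces of $Y$ into $X$.

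## 2. Preliminaries

Constants $c,C>0$ may change from line to line. An event is *overwhelming* if it fails with probability $O(n^{-10})$. We use McDiarmid's inequality in the following form: a function of $m$ independent variables, each able to change it by at most 2, exceeds its mean by $x$ with probability at most $e^{-x^2/(2m)}$.

### Paths

A *path* in $\mathbb Z^2$ uses the steps $(1,0)$ and $(0,1)$, and may step from $(i-1,j-1)$ to $(i,j)$ when $X_i=Y_j$. Its *score* is the number of diagonal steps, whose endpoints form an alignment.

For $u\le v$, let $L(u,v)$ be the best score of a path from $u$ to $v$. Changing one letter, or one coordinate of an endpoint by one, changes $L(u,v)$ by at most one. Let $O(u,v)$ be the set of vertices on optimal paths. The *width* of a set in a column is the difference between its highest and lowest rows there.

By planarity there is a lowest optimal path, and its subpaths are again lowest. Hence two lowest paths are either disjoint or intersect in one common subpath.

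**Lemma 2.1.** *Let $v'-v\in\{(1,0),(0,1),(1,1)\}$. Then $L(u,v')-L(u,v)\in\{0,1\}$. If the difference is 0, then $O(u,v)\subset O(u,v')$. If it is 1, then $O(u,v')\cap[u,v]\subset O(u,v)$. The mirror statements hold for moves of $u$.*

*Proof.* A path to $v'$ scores at most one after its last vertex in the rectangle $[u,v]$. Every path inside that rectangle extends to $v$ and to $v'$. All the claims follow. ∎

Let $\mathcal U_n$ be the following event. For every integer $\ell\ge\ln n$, each block of $C_0\ell$ consecutive letters among the first $n^4$ letters of either word contains every word of length $\ell$ as a subsequence. The waiting time to see all letters has exponential tails, so $\mathcal U_n$ is overwhelming for a large integer $C_0$.

**Lemma 2.2.** *On $\mathcal U_n$, suppose that $O(u,v)$ has width at least $w\ge C\ln n$ in a column $i\ge u_1+w$. Then the lowest optimal alignment has a pair, with first coordinate at least $i-w$, at distance at least $cw$ from the highest one.*

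*Proof.* Put $\ell=\lfloor w/(C_0+1)\rfloor$ and $m=C_0\lceil\ln n\rceil$. Take $(i,j),(i,j')\in O(u,v)$ with $j'\ge j+w$.

Suppose an optimal path through $(i,j')$ meets column $i-\ell$ below row $j'-C_0\ell$. We can reroute it through $(i-\ell,j'-C_0\ell)$ and match all the next $\ell$ letters of $X$. So in every case $O(u,v)$ contains a vertex $(i-\ell,y)$ with $y\ge j+\ell$.

An optimal path through $(i,j)$ has a pair in $(i-m,\infty)\times(-\infty,j+m]$. Otherwise a match in $(i-m,i]\times(j,j+m]$ could be added to its alignment. Similarly, an optimal path through $(i-\ell,y)$ has a pair in $(-\infty,i-\ell+m]\times(y-m,\infty)$.

The lowest alignment therefore has a pair in the first quadrant, and the highest has one in the second. Since the highest alignment is increasing, all its pairs are at distance at least $\ell-2m$ from the former pair. ∎

### The shape function

For independent words define $g(x,y)=\lim_n n^{-1}EL(0,(\lfloor nx\rfloor,\lfloor ny\rfloor))$. This function is symmetric, homogeneous, superadditive and Lipschitz, and the convergence is locally uniform. Moreover,
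$$EL(0,(x,y))\le g(x,y)\le\min\{x,\ y,\ \gamma(x+y)/2\}.$$

For related words, take $q-2$ consecutive squares of side $\lfloor n/q\rfloor$ along the line $j=i-2n/q$. With probability tending to one they contain no related pair. Hence $\gamma_R\ge(1-2/q)\gamma$ for every $q$, so $\gamma_R\ge\gamma$.

**Lemma 2.3.** *Consider words of lengths $x,y$ whose letters have law $(p_a)$. Suppose the letters are independent, except within the pairs of a deterministic set $\mathcal R$ of disjoint pairs $(i,j)$. For every $\varepsilon>0$ there are $d,c,C$, depending only on $\varepsilon$, such that with probability at least $1-Ce^{-c(x+y)}$ every alignment has at most $g(x,y)+\varepsilon(x+y)$ pairs at distance more than $d$ from $\mathcal R$.*

*Proof.* Cut a path into pieces of $\ell^1$-length $d-1$ or $d$, with a possibly shorter last piece. There are at most $(2d+1)^{1+(x+y)/(d-1)}$ sequences of cut points.

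Fix one such sequence. Add the LCS lengths of those rectangles spanned by consecutive cut points that contain no pair of $\mathcal R$. This sum bounds the number of pairs in question.

Each of these rectangles has independent sides, so the sum has mean at most $g(x,y)$. By McDiarmid's inequality, it exceeds $g(x,y)+\varepsilon(x+y)$ with probability at most $e^{-\varepsilon^2(x+y)/2}$. A union bound finishes the proof when $d$ is large. ∎

Call $\phi(x,y)=\beta_1x+\beta_2y$ *admissible* if $\phi\ge g$ and $\beta_1+\beta_2<1$.

**Lemma 2.4.** *We have $g(1,y)=1$ exactly when $y\ge|\mathcal A|$. In particular $\gamma<1$. If $\phi$ is admissible, then $\beta_1,\beta_2>0$, and no $(x,y)\ne0$ satisfies $\phi(x,y)=g(x,y)=\min(x,y)$.*

*Proof.* Greedy embedding of an i.i.d. word into $Y$ uses i.i.d. numbers of letters, with mean $\sum_a p_a/p_a=|\mathcal A|$. This gives $g(1,|\mathcal A|)=1$.

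Let $y<|\mathcal A|$. A prescribed set of $(1-\eta)n$ letters of $X$ embeds into $yn$ letters of $Y$ with probability at most $e^{-cn}$, uniformly for small $\eta$. A union bound over these sets gives $g(1,y)<1$.

Next, $\phi(1,|\mathcal A|)\ge1>\phi(1,1)$ gives $\beta_2>0$, and likewise $\beta_1>0$. By symmetry and the first part, it remains to exclude $\phi(1,|\mathcal A|)=1$.

Fix two letters $0,1$. Embed $X$ greedily in blocks of $m+1$ letters, with one exception. If the block is $01^m$ and the next $m$ letters of $Y$ are $1^m$, match only those ones. This has some probability $q>0$, loses one match, and saves at least $m$ letters of $Y$.

Every inspected letter is consumed, so successive blocks are i.i.d. Thus
$$g\big(m+1,\ |\mathcal A|(m+1)-qm\big)\ge m+1-q.$$
If $\phi(1,|\mathcal A|)=1$, this forces $\beta_2\le1/m$ for every $m$, a contradiction. ∎

## 3. Related sequences: proof of Theorem 1.1

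Assume $\delta:=p(\gamma_R-\gamma)>0$. Let $S_m\in\mathbb Z^2$ count the letters of $X$ and $Y$ produced by the first $m$ ancestors. Every related pair equals some $S_m$. By the Lipschitz property, $EL(0,S_m)/m\to p\gamma_R$.

The two mutated copies of an ancestor both equal $a$ with probability at least $p_a^2\ge p_*p_a$. We may therefore generate them by first tossing a coin with success probability $p_*$ and, on success, giving both the same letter with law $(p_a)$. Call an ancestor *perfect* if its coin succeeds and both copies survive.

### 3.1. Bad intervals

Take $d$ from Lemma 2.3 with $\varepsilon=\delta/10$. Call an interval $[m,m']$ of length $\lambda=m'-m$ *bad* if the rectangle $[S_m,S_{m'}]$ has an alignment of size at least $L(S_m,S_{m'})-\delta\lambda/2$, all of whose pairs are farther than $d$ from the related pairs of that rectangle. This event depends only on the ancestors $m+1,\dots,m'$.

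**Lemma 3.1.** *An interval of length $\lambda$ is bad with probability at most $Ce^{-c\lambda}$. The same holds conditionally on all ancestors in one or two prescribed intervals being perfect.*

*Proof.* Suppose $\lambda_1$ of its ancestors are conditioned to be perfect, and put $\lambda^*=\lambda_1+p(\lambda-\lambda_1)\ge p\lambda$. Both sides of the rectangle have mean length $\lambda^*$. By superadditivity, its expected LCS length is at least $\gamma_R\lambda^*-o(\lambda)$.

So, with exponentially small failure probability, both sides are within $\varepsilon\lambda$ of $\lambda^*$ and $L(S_m,S_{m'})\ge\gamma_R\lambda^*-\varepsilon\lambda$.

Apply Lemma 2.3 conditionally on the deletions. It bounds the alignments in the definition by $\gamma\lambda^*+3\varepsilon\lambda$. The difference between the two bounds is at least $(\delta-4\varepsilon)\lambda>\delta\lambda/2$. ∎

In the next two lemmas we consider an optimal alignment from $S_{m_1}$ to a point $v$ with $|v-S_{m_2}|_1\le D$.

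**Lemma 3.2.** *Let $t\ge(16d+2)/\delta$ and $m_1+t\le\mu\le m_2-t-4D/\delta$. If no bad interval of length at least $t$ contains $\mu$, then the alignment has a pair within distance $t+d$ of $S_\mu$.*

*Proof.* List the starting point, the aligned pairs within $d$ of a related pair, and $v$. Label them by $m_1$, by the ancestor of a nearest related pair, and by $m_2$, respectively. Some consecutive entries $z,z'$ have labels $m\le\mu<m'$. If $m'-m<t$, then $z$ is the required pair.

Otherwise put $e=|z-S_m|_1+|z'-S_{m'}|_1$. At least $L(z,z')-1$ unlisted pairs lie between $z$ and $z'$. At least $L(S_m,S_{m'})-2e-1$ of them use only letters of the rectangle $[S_m,S_{m'}]$.

If $z'$ is not the last entry, then $e\le4d$. If it is, then $e\le2d+D$ and $m'-m\ge t+4D/\delta$. In both cases $2e+1\le\delta(m'-m)/2$. So $[m,m']$ is bad, a contradiction. ∎

### 3.2. Gates

Let $R$ be a large multiple of 10. Call $[\mu,\mu+R]$ a *gate* if:

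1. its $R$ ancestors are perfect;
2. no block of length $\lceil R^{1/3}\rceil$ occurs twice in the common word they produce;
3. it meets no bad interval of length at least $\sqrt R$.

Given condition 1, the probability that condition 2 or 3 fails is at most
$$R^2(1-p_*)^{R^{1/3}}+\sum_{\lambda\ge\sqrt R}(R+\lambda+1)Ce^{-c\lambda}\le\tfrac18.\tag{3.1}$$

**Lemma 3.3.** *If a gate lies in $[m_1+R,\ m_2-R-4D/\delta]$, then the alignment contains its middle pair $S_{\mu+R/2}$.*

*Proof.* By Lemma 3.2, the path passes within $2\sqrt R$ of $S_{\mu+lR/5}$ for $l=1,\dots,4$. Between the first two visits it scores at least $R/5-8\sqrt R$, so it takes at most $24\sqrt R$ non-diagonal steps.

It therefore takes $\lceil R^{1/3}\rceil$ consecutive diagonal steps. By condition 2, these lie on the diagonal of related pairs. The same happens between the last two visits.

Between two vertices of this diagonal the words are identical, and the diagonal is the only optimal path. ∎

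**Lemma 3.4.** *A given interval of length $\lambda$ contains no gate with probability at most $Ce^{-c\lambda}$.*

*Proof.* Fix a large constant $t\ge R$. Take $j=\lfloor\lambda/(3t)\rfloor$ consecutive cells of length $3t$, each with a candidate interval of length $R$ in its middle third.

A cell *succeeds* if its candidate is a gate when bad intervals of length at least $t$ are ignored. Cells succeed independently, each with probability at least $q=(p^2p_*)^R/2$. So at least $qj/2$ cells succeed, except with probability $e^{-qj/8}$.

If no candidate is a gate, bad intervals of length at least $t$ cover length at least $t$ in every successful cell. A finite family of intervals has a non-overlapping subfamily covering half of its union. We thus find non-overlapping bad intervals of total length at least $tqj/4$, each of length at least $t$ and meeting the cells.

By independence and Lemma 3.1, this has probability at most
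$$e^{-ctqj/8}\prod_I\big(1+Ce^{-c|I|/2}\big),$$
where $I$ runs over all intervals of length at least $t$ that meet the cells. For large $t$ the product is at most $e^j$ and the first factor is at most $e^{-2j}$. ∎

### 3.3. Proof of Theorem 1.1

Take $m_1=0$ and $m_2=\lfloor n/p\rfloor$. With the required probability, $D\le C\sqrt{n\ln n}$ and every interval of length $C\ln n$ in $[0,m_2]$ contains a gate. Lemma 3.3 gives part 1. In the two cases of the final assertion, $D=0$.

For part 2, put $\ell=\lceil c\ln n\rceil$. For suitable distinct letters $0,1$, a prescribed outcome of at most $4\ell$ ancestors produces $0^\ell1^\ell$ in $X$ and $1^\ell0^\ell$ in $Y$, and has probability at least $e^{-C'\ell}$. We use deletions for this if $p<1$, and unequal mutations if $p=1$.

Flank this outcome on each side by $C''\ell$ perfect ancestors, and put a candidate gate at each outer end. A bad interval reaching from a candidate to the middle has length $\lambda\ge C''\ell-R$, and its conditional probability is at most $Ce^{C'\ell-c\lambda}$. All other failures are covered by (3.1). For large $C''$, both candidates are therefore gates with conditional probability at least $1/2$.

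If the constant in $\ell$ is small, the whole pattern has probability at least $n^{-1/2}$. Bad intervals longer than $(\ln n)^2$ can be ignored at a superpolynomially small cost. Trials spaced $3(\ln n)^2$ apart are then independent. So, with the required probability, the pattern occurs between ancestors $R$ and $n/2$.

Between the middle pairs of the two gates, the words have the form $V0^\ell1^\ell V'$ and $V1^\ell0^\ell V'$. Common prefixes and suffixes can always be matched. Hence matching the zeros and matching the ones are both optimal.

The highest alignment thus has a pair at least $\ell$ to the left of, and at least $\ell$ above, a pair of the lowest alignment. This gives $h_n^o\ge\ell$. ∎

## 4. The key proposition

Fix an admissible $\phi$ and index the letters by $\mathbb Z$. Assume that $Y$ is i.i.d. with law $(p_a)$. Assume also that $X_1,\dots,X_N$ are i.i.d. with this law, and independent of the collection of all other letters of both words.

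Put $K=\lceil4N/\beta_2\rceil$ and $v_t=(2N,t)$ for $0\le t\le K$. Let $u_t\le v_t$ be deterministic points in one column to the left of $-N$, with nondecreasing rows.

Write $O_t=O(u_t,v_t)$, and let $\pi_t$ be the lowest optimal path. These paths are ordered from bottom to top. The *strip* consists of columns $0,\dots,N$. Let $\mathcal T$ be the event that:

- **(T1)** $O_t\cup O_{t+1}$ has width at most $k$ in every column of the strip, for every $t<K$;
- **(T2)** every segment of every $\pi_t$ in columns $[-N,2N]$, with displacement $(x,y)$, scores at least $\phi(x,y)-\varepsilon_0N$.

**Proposition 4.1.** *There are $\varepsilon_0,C>0$, depending only on $\phi$ and $(p_a)$, such that for all large $k$ and all $N\ge\exp(C\sqrt{k\ln k})$,*
$$P(\mathcal T^c)\ge\exp(-C\sqrt{k\ln k}).$$

On $\mathcal T$, many disjoint optimal paths run close together. We shall improve one of them so much that its neighbours can no longer be optimal, and then bound the probability cost of doing so.

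### 4.1. Parameters and typical sites

Fix an integer $C_1\ge\max(|\mathcal A|,2/\beta_2)$. By Lemma 2.4 and compactness, there is $\eta\in(0,\beta_1/3)$ such that
$$\max\{\phi(1,y)-g(1,y),\ \min(1,y)-g(1,y)\}\ge3\eta,\qquad 0\le y\le C_1.\tag{4.1}$$
Put $\varepsilon_0=\eta/10$. Take $d$ from Lemma 2.3 with $\varepsilon=\varepsilon_0/(1+C_1)$, and set
$$M=\lceil(2d+1)^2/\varepsilon_0\rceil,\qquad r=\lceil\sqrt{k\ln k}\rceil,\qquad s=\lceil10Mk/(\eta r)\rceil,$$
$$W=k^3,\qquad J=k^5,\qquad Q=\lceil4sp_*^{-r}\rceil,\qquad T=rQ.$$
Then $rs=O(k)$, while $s\ln k$ and $\ln T$ are $O(\sqrt{k\ln k})$.

Let $N'=T\lfloor N/(2T)\rfloor$, so that $N'\ge N/3$. Divide $[0,2N']$ into *blocks* of length $T$, and each block into $Q$ *windows* of length $r$.

A segment scores at most $\min(x,y)$. So (T2) implies that, in the strip,
$$\pi_t\text{ lies in rows }[t-3N/\beta_2,\ t-\beta_1N/2],\text{ at least }\beta_1N/2\text{ above }u_t.\tag{4.2}$$

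A *site* is a vertex $(i,j)$ where $i$ is the left end of a window and $-3N/\beta_2\le j\le K$. *Planting* at this site replaces $X_{i+1}\ldots X_{i+r}$ by $Y_{j+1}\ldots Y_{j+r}$. The pairs $(i+l,j+l)$, $1\le l\le r$, are the *planted pairs*.

The site is *typical* if the following hold whenever $|y-j|\le2W$ and $0\le y'-y\le C_1r$:

- before planting, $|L((i,y),(i+r,y'))-g(r,y'-y)|\le\varepsilon_0r$;
- after planting, every alignment between these two vertices has at most $g(r,y'-y)+\varepsilon_0r$ pairs farther than $d$ from the planted pairs.

By McDiarmid's inequality and Lemma 2.3, a site is atypical with probability at most $e^{-cr}$. By Markov's inequality, the event $\mathcal F$ that at most $N^2/(rk^2)$ sites are atypical has probability at least $3/4$.

The *portion* of a path in a window runs between its first vertices in the two boundary columns. A window is *useful* for $\pi_t$ if this portion starts at a typical site and scores at most $\min(r,y)-\eta r$, where $y$ is its rise. Planting at that site then gains at least $\eta r$.

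On $\mathcal T$, call a pair $(t,b)$ consisting of an index and a block *good* if:

- $J\le t\le K-J$;
- throughout $b$, the path $\pi_{t+J}$ is at least $4W$ above $\pi_t$, and $\pi_{t-J}$ is at least $4W$ below it;
- at least $Q/4$ windows of $b$ are useful for $\pi_t$.

Let $\mathcal G_{t,b}\subset\mathcal T$ be the event that $(t,b)$ is good.

### 4.2. Good pairs

**Lemma 4.1.** *On $\mathcal T\cap\mathcal F$, a fraction at least $c/k$ of all pairs $(t,b)$ is good.*

*Proof.* As $t$ increases, the entry row of $\pi_t$ into column $N'$ rises in steps of at most $k$. By (4.2) it rises by at least $N$ in total. Select paths whose successive entry rows differ by more than $k$ and at most $2k$.

Two successive selected paths are disjoint in column $N'$. Their intersection is connected, so they are disjoint on $[0,N']$ or on $[N',2N']$. Choose the half that occurs more often, and keep the lower path of each corresponding pair. We obtain at least $N/(5k)$ paths that are pairwise disjoint on this half.

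For each of these paths, consider the members of the family $4W$ places before and after it. With at most $8W+2J+8WK/J=o(N/k)$ exceptions, both exist, their indices are within $J$ of its index $t$, and $J\le t\le K-J$. The first two conditions for goodness then hold for every block of the half.

Disjoint paths use different sites. So, on $\mathcal F$, all but $o(N/k)$ of the paths enter at most a fraction $k^{-1/2}$ of these windows at atypical sites.

Fix a path with both properties. Define the *loss* of a window as $\phi(r,y)$ minus the score of the portion. By (T2), the losses on the half sum to at most $3\varepsilon_0N'$. Each loss is at least $-r$, and at a typical site it is at least $-\varepsilon_0r$.

A window with a typical site that is not useful has loss at least $2\eta r$. For $y\le C_1r$ this follows from (4.1). For larger $y$ it follows from $\beta_2C_1\ge2$.

The fraction $f$ of such windows therefore satisfies $2\eta f\le4\varepsilon_0+k^{-1/2}$. So at least half of the windows are useful, and at least a third of the blocks of the half contain $Q/4$ useful windows. ∎

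We write $\omega$ for a configuration of all the letters.

**Lemma 4.2.** *Let $\omega\in\mathcal G_{t,b}$, and let $\tilde\omega$ differ from $\omega$ in at most $2rs$ letters. In each column of $b$, every vertex of $\pi_t(\tilde\omega)$ is within $W$ of every vertex of $\pi_t(\omega)$. Also, $\pi_{t+J}(\tilde\omega)$ is at most $W$ below $\pi_{t+J}(\omega)$.*

*Proof.* Work in $\omega$ and in a fixed column. For a vertex $z\in[u_t,v_t]$ in row $y$, put
$$\Delta(z)=L(u_t,v_t)-L(u_t,z)-L(z,v_t).$$
Let $o_t$ be the highest row of $O_t$, and $e_K$ the lowest row of $\pi_K$. We claim that
$$\min(y,e_K)\le o_t+k\Delta(z).\tag{4.3}$$

This is clear if $y\le o_t$. Otherwise let $t'\ge t$ be the largest index with $o_{t'}<y$. By planarity, a best path from $u_t$ to $v_t$ through $z$ meets $\pi_{t'}$ both before and after $z$.

Since $z\notin O_{t'}$, following $\pi_{t'}$ between the meeting points increases the score by at least one. So a vertex $z'$ of $\pi_{t'}$ in our column has $\Delta(z')\le\Delta(z)-1$. Its row is at least $y-k$ if $t'<K$, by (T1), and at least $e_K$ if $t'=K$. Induction on $\Delta(z)$ proves (4.3).

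The mirror inequality, using $\pi_0$, bounds deviations downwards. Both inequalities hold for every index $t$.

Vertices of an optimal path in $\tilde\omega$ have $\Delta\le4rs$ in $\omega$. Since $k(4rs+1)\le W$, the separation required of a good pair gives both conclusions. ∎

### 4.3. Planting

Let $\mathcal B_{t,b}$ be the set of configurations obtained from some $\omega\in\mathcal G_{t,b}$ by planting at the entry sites of $\pi_t$ in $s$ useful windows of $b$.

Let $\mathcal M_{t,b}$ be the event that, for some $t\le t'<\min(t+J,K)$, the common subpath of $\pi_{t'}$ and $\pi_{t'+1}$ has an end in a column of $b$. For each configuration and each $t$, this happens for at most $4J$ blocks.

**Lemma 4.3.** $\mathcal B_{t,b}\subset\mathcal T^c\cup\mathcal M_{t,b}$.

*Proof.* Let $\omega'$ be planted from $\omega$, and use primes for quantities in $\omega'$. Usefulness gives
$$L'(u_t,v_t)\ge L(u_t,v_t)+\eta rs.\tag{4.4}$$

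Suppose $\omega'\in\mathcal T\setminus\mathcal M_{t,b}$. On $b$, successive paths among $\pi'_t,\dots,\pi'_{t+J}$ are then identical or disjoint, and within $k$ of each other. By Lemma 4.2, the first and last are at least $2W$ apart. So there are $M$ of these paths that are pairwise disjoint on $b$ and within $Mk$ of $\pi'_t$.

At most $(2d+1)^2rs$ vertices lie within $d$ of a planted pair. One of the $M$ paths, say $\rho$, therefore visits at most $\varepsilon_0rs$ of them in $b$.

Go optimally from $u_t$ to the entry vertex of $\rho$ into $b$, follow $\rho$ across $b$, and continue optimally to $v_t$. This is possible by (4.2). By the Lipschitz property, the resulting path scores at least $L'(u_t,v_t)-4Mk$.

It enters each planted window within $2W$ of the planting site. Replace its portion in each such window by a path that is optimal in $\omega$ between the same vertices.

If the rise is at most $C_1r$, typicality shows that this loses at most $2\varepsilon_0r$, plus the number of its pairs within $d$ of planted pairs. If the rise is larger, it loses at most $\varepsilon_0r$, because $g(r,C_1r)=r$. Hence
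$$L'(u_t,v_t)-4Mk\le L(u_t,v_t)+3\varepsilon_0rs.$$
This contradicts (4.4), since $(\eta-3\varepsilon_0)rs\ge7Mk$. ∎

**Lemma 4.4.** $P(\mathcal B_{t,b})\ge k^{-8s}P(\mathcal G_{t,b})^2$.

*Proof.* Let $\sigma$ range over the sets of $s$ sites in distinct windows of $b$. Let $\mathcal B_\sigma$ be the part of $\mathcal B_{t,b}$ obtained by planting at $\sigma$. Put
$$q_\sigma=\prod_{(i,j)\in\sigma}\ \prod_{l=1}^r p_{Y_{j+l}},\qquad Z=\sum_\sigma \mathbf 1_{\mathcal B_\sigma}/q_\sigma.$$

Given all other letters, the windows of $\sigma$ have their planted contents with probability $q_\sigma$. So $E[\mathbf 1_{\mathcal B_\sigma}/q_\sigma]$ is the probability that *some* filling of these windows gives a configuration in $\mathcal G_{t,b}$ for which $\sigma$ is an allowed choice. This is at least the probability that the actual filling does so. Summing over $\sigma$,
$$EZ\ge P(\mathcal G_{t,b})\binom{\lceil Q/4\rceil}{s}\ge P(\mathcal G_{t,b})\Big(\frac Q{4s}\Big)^s.$$

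For the second moment, let $V$ be the set of vertices in the left boundary columns of the windows of $b$ whose row is within $W$ of the entry row of $\pi_t$. It has $2W+1$ vertices per window.

Fix $\sigma,\sigma'$, sharing $o(\sigma,\sigma')$ windows. Resample all their windows independently, obtaining a configuration $\tilde\omega$ with the original law. On $\mathcal B_\sigma\cap\mathcal B_{\sigma'}$, it differs in at most $2rs$ letters from each of the two unplanted configurations. So Lemma 4.2 gives $\sigma\cup\sigma'\subset V(\tilde\omega)$.

Given the other letters, this inclusion is independent of the contents of those windows before resampling. Therefore
$$E\frac{\mathbf 1_{\mathcal B_\sigma\cap\mathcal B_{\sigma'}}}{q_\sigma q_{\sigma'}}\le p_*^{-r\,o(\sigma,\sigma')}\,P(\sigma\cup\sigma'\subset V).$$
Summing over both sets,
$$EZ^2\le\big((2W+1)Q\big)^s\big((2W+1)(Q+sp_*^{-r})\big)^s\le\big(2(2W+1)^2Q^2\big)^s.$$
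Now use $P(Z>0)\ge(EZ)^2/EZ^2$ and $32s^2(2W+1)^2\le k^8$. ∎

*Proof of Proposition 4.1.* We may assume $P(\mathcal T)\ge1/2$, so that $P(\mathcal T\cap\mathcal F)\ge1/4$. By Lemma 4.1, the average of $P(\mathcal G_{t,b})$ over $(t,b)$ is at least $c/k$.

By Lemma 4.4 and Jensen's inequality, the average of $P(\mathcal B_{t,b})$ is at least $k^{-8s-3}$. The average of $P(\mathcal M_{t,b})$ is at most $6JT/N$. Lemma 4.3 now gives
$$P(\mathcal T^c)\ge k^{-8s-3}-6JT/N,$$
which proves the proposition. ∎

In the remaining sections we fix a small $\varepsilon>0$ and take $k=\lfloor c_\varepsilon\theta_n\rfloor$. Here $c_\varepsilon$ is so small that $\exp(C\sqrt{k\ln k})\le n^\varepsilon$ in Proposition 4.1.

## 5. Independent sequences: proof of Theorem 1.2

Take $\phi(x,y)=\gamma(x+y)/2$, $N=\lceil n^{1/2+\varepsilon}\rceil$, $u_t=v_t-(n,n)$ and $j_0=k^2$.

Alexander [1] proved that $EL_n\ge\gamma n-C\sqrt{n\ln n}$ for independent i.i.d. words. With McDiarmid's inequality, this makes the following events overwhelming, simultaneously for all $t$ and all rectangles in the region considered:
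$$L(u_t,v_t)\ge\gamma n-C\sqrt{n\ln n},\qquad L(z,z')\le\phi(z'-z)+C\sqrt{n\ln n},$$
$$L(v_t,v_t+(j_0,j_0))\le(1+\gamma)j_0/2.\tag{5.1}$$
We work on these events and on $\mathcal U_n$, shifted to the present indices.

The first two bounds imply (T2), even for all optimal paths whose endpoints are within $j_0+1$ of $u_t$ and $v_t$. As in (4.2), such paths cross the strip far from the rows of their endpoints. So each application of Lemma 2.1 below gives two sets that are *nested* in the strip: one contains the other there.

**Claim.** *If all the sets $O(u_t,v_t+(j,j))$, for $0\le t\le K$ and $0\le j\le j_0$, have width at most $w=\lfloor k/3\rfloor$ in every column $i\ge0$, then (T1) holds.*

Fix $t$, and write $u,v$ and $u',v'$ for the endpoints with indices $t$ and $t+1$. Let $a_j=L(u,v+(j,j))$, and let $E_j$ be the corresponding optimal set restricted to the strip. Define $a'_j$ and $E'_j$ from $u',v'$ in the same way.

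We first show that $a_{j_0}<a_0+j_0$. Suppose not. Let $z$ be the last vertex in $[u,v]$ of an optimal path to $v+(j_0,j_0)$. Then $L(u,z)=L(u,v)$ and $L(z,v+(j_0,j_0))=j_0$.

If $z$ is in the column of $v$, then $|z-v|\le w$. If $z$ is in the row of $v$, then $|z-v|<C_0(w+1)$. Indeed, otherwise we could embed the last $w+1$ letters of $Y$ in the last $C_0(w+1)$ letters of $X$. The resulting path would be optimal, giving width at least $w+1$ in column $v_1-C_0(w+1)$.

In both cases $L(v,v+(j_0,j_0))\ge j_0-Ck$, contradicting (5.1).

Now let $j<j_0$ be the first index with $a_{j+1}=a_j$ or $a'_{j+1}=a'_j$. By Lemma 2.1, $E_j\subset E_0$ and $E'_j\subset E'_0$. All inclusions below are in the strip.

- If $a_{j+1}=a_j$, then $E_{j+1}$ contains both $E_j$ and $O(u,v+(j,j+1))$. The latter set is nested with $E'_j$. So $E_{j+1}$ meets both $E_0$ and $E'_0$ in every column.
- Otherwise $E_{j+1}\subset E_0$, and $E'_{j+1}$ contains both $E'_j$ and $O(u',v+(j+1,j+1))$. The latter set is nested with $E_{j+1}$. So $E'_{j+1}$ meets both $E_0$ and $E'_0$ in every column.

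Thus $E_0\cup E'_0$ has width at most $3w$, which proves the claim.

By Proposition 4.1, the hypothesis of the claim fails with probability at least $n^{-\varepsilon}/2$. So one of its $(K+1)(j_0+1)$ sets is too wide with probability at least $n^{-1/2-3\varepsilon}$. That set belongs to two independent words of a common length $n'\in[n,n+j_0]$.

Lemma 2.2 then gives a pair of one extremal alignment, within $O(N)$ columns of the right end, at distance at least $ck$ from the other. Reversing both words preserves their law and exchanges the extremal alignments. The pair then lies in the first $O(N)$ columns, so it counts in $h^o_{n'}$. Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 6. Proof of Theorem 1.3

First we check that $\gamma_R<1$. With probability tending to one, at least $(1-p)n/2$ of the letters $Y_1,\dots,Y_n$ have no related letter. Given such deletions and $X$, each value of $Y_1\ldots Y_n$ has probability at most $(1-p_*)^{(1-p)n/2}$. At most $\binom n{\eta n}^2|\mathcal A|^{\eta n}$ values give $L_n\ge(1-\eta)n$. Taking $\eta$ small proves the assertion.

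Since $\gamma_R>\gamma$, the minimum
$$\kappa=\min_{y\ge0}\big\{\gamma_R(y+\tfrac12)-g(y+1,y)\big\}$$
is positive and is attained at some $y_0$. Hence
$$\phi(x,y)=\gamma_R(x+y)/2-\kappa(x-y)$$
is admissible, and it equals $g$ in the direction $(y_0+1,y_0)$.

Let $N=\lfloor\sqrt n\rfloor$, $B=\lfloor n/2\rfloor$ and $m^*=\lfloor n/(2p)\rfloor$. Fix an integer $A\in[B,B+N]$, and take $u_t=0$ and $v_t=(A,B+t)$ for $0\le t\le K$. These are the endpoints of Section 4 up to translation.

By the central limit theorem, the event
$$F=\big\{S_{m^*}\in[A-4N,A-3N]\times[B+K,B+K+N]\big\}$$
has probability at least $c$. On $F$, no letter $X_i$ with $i>A-3N$ is related to any of $Y_1,\dots,Y_{B+K}$. So Proposition 4.1 applies conditionally on any deletions in $F$, after replacing the unused letters of $Y$ by independent ones.

**Lemma 6.1.** *Outside an event of probability $O(n^{-10})$, $F$ implies that all optimal paths from $0$ to the points $v_t$ satisfy (T2).*

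*Proof.* Here $o(N)$ denotes an error that can be made smaller than any fixed multiple of $N$. Let $\mu=m^*-C_2N$ with a large integer $C_2$. With overwhelming probability, for all $\mu\le m\le m^*$,
$$S_m-S_\mu=p(m-\mu)(1,1)+o(N),\qquad L(S_\mu,S_m)=\phi(S_m-S_\mu)+o(N).\tag{6.1}$$
Also with overwhelming probability, the conclusion of Lemma 2.3 holds with error $o(N)$ in every rectangle of size $O(N)$ in $[0,n]^2$. In every such rectangle without related pairs,
$$L(z,z')=g(z'-z)+o(N).\tag{6.2}$$

Let $S_\mu\le z\le v_t$. Split an optimal alignment from $S_\mu$ to $z$ at its last pair within the distance $d$ of Lemma 2.3 from a related pair, or at $S_\mu$ if there is none. Apply (6.1) before this point and Lemma 2.3 after it. This gives
$$L(S_\mu,z)\le\phi(z-S_\mu)+o(N).\tag{6.3}$$

For a matching lower bound at $v_t$, draw the line backwards from $v_t$ in the direction $(y_0+1,y_0)$. On $F$, for large $C_2$, it meets the line of slope one through $S_{m^*}$ at a point $S_m+o(N)$ with $\mu\le m\le m^*$.

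Divide the segment from this point to $v_t$ into $q$ equal parts. Apart from at most $y_0+2$ of them, the rectangles they span contain no related pair. Apply (6.1) and (6.2), and take $q$ large. We obtain
$$L(S_\mu,v_t)\ge\phi(v_t-S_\mu)-o(N).\tag{6.4}$$

Apply Lemmas 3.1 and 3.2 with $m_2=m^*$ and $D=5N+K$. For large $C_2$, with overwhelming probability every optimal path from $0$ to $v_t$ passes within $C\ln n$ of $S_\mu$.

Consider a segment of such a path from $z$ to $z'$ in the last $3N$ columns. Subtract from (6.4) the bound (6.3) for the part before $z$ and the bound (6.2) for the part after $z'$. The segment scores at least $\phi(z'-z)-o(N)$. ∎

Let $\mathcal E(u,v)$ be the event that $O(u,v)$ has width greater than $k$ in a column within $2N$ of $v$. By Lemmas 6.1 and 2.1, successive sets $O_t$ are nested in the strip. So failure of (T1) means that one of them has width greater than $k$. Proposition 4.1 gives, for every $A\in[B,B+N]$,
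$$\sum_{t=0}^K P\big(\mathcal E(0,(A,B+t))\big)\ge cn^{-\varepsilon}.\tag{6.5}$$

### Passing to equal lengths

The ancestors after $m^*$ generate an independent copy of the model. The coordinates of $S_{m^*}$ are independent binomial variables. By the local limit theorem, each value $(n-A,n-B-t)$ occurring here has probability at least $c/n$. Summing (6.5) over $A$ gives
$$P\big(\mathcal E(S_{m^*},(n,n))\big)\ge cn^{-1/2-\varepsilon}.$$

By Lemma 3.4, with overwhelming probability every interval $[m+R,m+\sqrt n]$ with $m\le n^4$ contains a gate. Suppose $v-S_m\in[n/3,n]^2$ and $v$ is within $n^{2/3}$ of some $S_{m'}$.

By Lemma 3.3, the middle pair of that gate lies on all optimal paths to $v$, both from $0$ and from $S_m$. The two optimal sets therefore agree beyond it, and
$$\mathcal E(S_m,v)\ \text{ implies }\ \mathcal E(0,v).\tag{6.6}$$

The distance condition holds with overwhelming probability for all the points $v$ used here and below. Thus
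$$P\big(\mathcal E(0,(n,n))\big)\ge n^{-1/2-2\varepsilon}.\tag{6.7}$$
Lemma 2.2 now gives the first assertion of the theorem.

### The almost sure statement

Take $\varepsilon=0.04$. Let $\tau_0=0$, and let $\tau_{l+1}$ be the first $m\ge\tau_l+2n/p$ at which the two coordinates of $S_m$ agree. Their difference is a lazy simple random walk, so $P(\tau_1>n^3)=O(1/n)$.

Say that trial $l$ succeeds if $S_{\tau_{l+1}}\ge S_{\tau_l}+(n,n)$ and $\mathcal E(S_{\tau_l},S_{\tau_l}+(n,n))$ holds. By the strong Markov property and (6.7), the trials are independent, and each succeeds with probability at least $n^{-0.6}$.

With probability tending to one, some trial among the first $\lceil n^{0.7}\rceil$ succeeds, and all these trials end before ancestor $n^4$. By (6.6) and Lemma 2.2, there is then $n'\in[n,n^4]$ with
$$h_{n'}\ge ck\ge c'\theta_{n'}.$$
Letting $n\to\infty$ shows that almost surely $h_{n'}\ge c'\theta_{n'}$ for infinitely many $n'$. ∎
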